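\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fz}{\mathfrak{z}}
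\newcommand{\so}{\mathfrak{so}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Sl}{\mathrm{Sl}}
\newcommand{\Gl}{\mathrm{Gl}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[Inversion of horospherical transforms]{Inversion of horospherical transforms on semisimple symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the semisimple symmetric spaces on which functions can be stably recovered from a horospherical transform with scalar kernel. On the non-compactly causal spaces $\Sl(n,\R)/\SO(a,b)$ we invert a horospherical Cauchy transform by means of a differential operator, in every rank and for all series at once.
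\end{abstract}
\maketitle

\section*{Introduction}

On a semisimple symmetric space $Y=G/H$, integration over real horospheres reaches only the most continuous part of $L^2(Y)$. Gelfand asked for a version of the horospherical transform which reaches all of it. Gindikin's proposal is to use complex horospheres without real points and to integrate against Cauchy kernels which are singular along them. This leads to complete inversion formulas for Riemannian spaces, compact or not \cite{G2,G3}, and for $\Sl(2,\R)$ and the hyperboloids of signature $(2,q)$ \cite{G1,G4}.

For pseudo-Riemannian spaces of higher rank, the method has been carried out for pieces of the spectrum. Gindikin, Kr\"otz and \'Olafsson treated the holomorphic discrete series of compactly causal (CC) spaces in \cite{GKO1}. In \cite{GKO2} they treated a multiplicity one part of the most continuous series of non-compactly causal (NCC) spaces, and recommended Cauchy integrals as the way to other spaces and other series. Gindikin has also predicted that scalar kernels will not always suffice, and that $\bar\partial$-cohomology has to enter \cite{G4}. In this paper we find the exact dividing line.

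The kernels of all these constructions have one property in common. Each is a distribution on $Y$ which is annihilated by the Lie algebra of the stabilizer of a complex horosphere. We call such a distribution a \emph{wave}, and we regard any family of waves as a horospherical transform. The transform is \emph{stable} if a function can be estimated by the transforms of finitely many of its derivatives.

Our main result is Theorem \ref{th-main}. For a Cartan subspace of $Y$, decompose the centralizer of its split part into irreducible symmetric pairs. Then \emph{$Y$ admits a stable horospherical transform if and only if every non-trivial pair which arises in this way is compact or equal to $(\so(2,q),\so(1,q))$.} If the condition fails, no choice of waves and no choice of cycle gives an absolutely convergent inversion formula. This is the case for all CC-spaces of rank greater than one, and so for the spaces of Cayley type of rank greater than one in \cite{GKO2}. A simple Lie group satisfies the condition if and only if it is locally $\Sl(n,\R)$ or has a single conjugacy class of Cartan subalgebras. The NCC-spaces which satisfy it are, locally,
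\begin{equation}\label{eq-list}
\begin{gathered}
\Sl(n,\R)/\SO(a,b),\qquad \SO(n,n)/\SO(n,\C),\\
\SO(n,n)/\SO(n-1,1)\times\SO(1,n-1),\\
E_{6(6)}/\mathrm{Sp}(2,2),\qquad E_{7(7)}/\mathrm{SU}^*(8)\,.
\end{gathered}
\end{equation}
On these groups and spaces there is a horospherical transform which is isometric on all of $L^2(Y)$.

For the first family in (\ref{eq-list}) we solve Gelfand's problem explicitly. In Theorem \ref{th-forms} we construct a Cauchy transform $\cC$ and a cycle of real and complex horospheres through each point such that
$$f=(\cL\,\cC f)^\vee\qquad (f\in C_c^\infty(Y))\,.$$
Here $\vee$ denotes integration over the cycle, and $\cL$ is the differential operator given by Weyl's dimension polynomial. It does not depend on the signature. To our knowledge this is the first such formula for a space of higher rank with more than one series.

The necessity in the main result comes from H\"ormander's bracket condition \cite{Ho}, applied uniformly to all horospheres. Sufficiency is deduced from the Plancherel theorem of Delorme and of van den Ban and Schlichtkrull. The explicit formula does not use that theorem. It is reduced to rank one by a form of Harish-Chandra's limit formula, which we carry over from $G$ to $G/H$ by an argument of Sakellaridis and Venkatesh \cite{SV}. In rank one we use Gindikin's cycle \cite{G4}. We do not find closed Cauchy formulas for the other spaces in (\ref{eq-list}), and we do not discuss transforms with values in cohomology.

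\section{Horospheres and waves}\label{s-one}
\noindent
This section defines the class of transforms and the class of spaces which appear in the main result.

\subsection{Notation}
Let $G$ be a connected real form of a connected complex semisimple group $G_\C$. Let $\tau$ be a holomorphic involution of $G_\C$ which preserves $G$, and let $H$ be an open subgroup of $G^\tau$. We choose a Cartan involution $\theta$ commuting with $\tau$, put $K=G^\theta$, and write $\fg=\fh+\fq=\fk+\fp$ for the two eigenspace decompositions. The Killing form is $B$, and $X\mapsto\bar X$ is the conjugation of $\fg_\C$ over $\fg$.

The space $Y=G/H$ has the base point $y_o$ and an invariant measure. We let $\fg_\C$ act on functions and distributions on $Y$ through the left regular representation. Monomials in a fixed basis of $\fg$ are written $X^I$.

\subsection{Complex horospheres}
Let $\fc\subset\fq$ be a $\theta$-stable Cartan subspace. Thus $\fc=\ft+\fa$ with $\ft\subset\fk$ and $\fa\subset\fp$. Let $\fm$ be the centralizer of $\fc$ in $\fh$. Let $\Sigma$ be the root system of $\fc$ in $\fg_\C$, with root spaces $\fg^\alpha\subset\fg_\C$. A positive system $\Sigma^+$ gives the subalgebras
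$$\fn=\sum_{\alpha\in\Sigma^+}\fg^\alpha,\qquad \fs(\Sigma^+)=\fm_\C+\fn\,.$$
The complex horospheres are the $G_\C$-translates of the orbit $\exp(\fn)\cdot y_o$ in $Y_\C=G_\C/G_\C^\tau$. The Lie algebras of their stabilizers are the $G_\C$-conjugates of $\fs(\Sigma^+)$, see \cite{GKO1}. We denote the set of these conjugates by $\cS$. It does not depend on $\fc$ or $\Sigma^+$. It is a compact subset of a Grassmannian, because $\fs(\Sigma^+)$ is normalized by a parabolic subgroup.

\subsection{Horospherical transforms}
A \emph{wave} is a distribution $\kappa$ on $Y$ such that $\fs\cdot\kappa=0$ for some $\fs\in\cS$.

\begin{example}
A complex horosphere is given by equations $\Delta_j=p_j$, where the $\Delta_j$ are regular functions on $Y_\C$ annihilated by some $\fs\in\cS$. Any holomorphic function of the $\Delta_j$ without singularities on $Y$ is a wave, and so is any limit of such functions. This covers the Cauchy kernels of \cite{G2,GKO1}, their derivatives in $p$ and their boundary values. On an NCC-space every distribution which is invariant under the stabilizer of a real horosphere is a wave. Examples are the invariant measures on real horospheres and the twisted kernels of \cite{GKO2}.
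\end{example}

By a \emph{horospherical transform} we understand a map
$$\cT:C_c^\infty(Y)\to L^r(T,\nu),\qquad \cT f(t)=\la\kappa_t,f\ra\,,$$
where $(T,\nu)$ is a measure space, $1\le r\le\infty$, and every $\kappa_t$ is a wave. No equivariance is required. By the closed graph theorem $\cT$ is continuous. We call $\cT$ \emph{stable} if there are a non-empty open set $O\subset Y$ and constants $C,d$ such that
\begin{equation}\label{eq-stable}
\|f\|_{L^2(Y)}\le C\sum_{|I|\le d}\|\cT(X^If)\|_r\qquad(f\in C_c^\infty(O))\,.
\end{equation}

\begin{remark}
(a) Injectivity on $C_c^\infty(Y)$ would be too weak a requirement. It can be achieved on every $Y$ contained in $Y_\C$, since the regular functions on $Y_\C$ are spanned by waves.

(b) Kernels which are not invariant under the stabilizer of a horosphere are outside our definition. An example is integration over the isotropic lines of the imaginary Lobachevsky space \cite{GGV}.
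\end{remark}

\subsection{Elementary spaces}\label{ss-elem}
Let $\fl$ be the centralizer of $\fa$ in $\fg$. Let $\Sigma_I$ be the set of \emph{imaginary} roots, that is, of those which vanish on $\fa$. Then
$$\fl_\C=\fm_\C+\fc_\C+\sum_{\alpha\in\Sigma_I}\fg^\alpha\,.$$
The minimal $\tau$-stable ideals of $[\fl,\fl]$ which are not contained in $\fh$ will be called the \emph{factors} of $\fc$. We regard them as symmetric pairs. The space $\fc$ is the direct sum of its intersections with the center of $\fl$ and with the factors, and the latter intersections lie in $\ft$. So each imaginary root space lies in one complexified factor. Each complexified factor is generated by its root spaces.

We say that $Y$ is \emph{elementary} if every factor of every $\theta$-stable Cartan subspace is compact or isomorphic to $(\so(2,q),\so(1,q))$ for some $q\ge1$.

\section{Covectors which no horosphere detects}
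\noindent
We show that a space which is not elementary carries oscillating functions which are almost orthogonal to all waves simultaneously.

\subsection{The Levi form}
We identify $T^*_{y_o}Y$ with $\fq$ by means of $B$. For $\xi\in\fq$ consider the real valued form
$$\ell_\xi(X)=iB(\xi,[X,\bar X])\qquad(X\in\fg_\C)\,.$$
We call $\xi$ \emph{hidden} if $\ell_\xi$ takes both signs on every $\fs\in\cS$ with $B(\xi,\fs)=0$.

\begin{lemma}\label{le-char}
There is an open dense set of regular elements $\xi\in\fc$ with the following property. If $\fs\in\cS$ and $B(\xi,\fs)=0$, then $\fs=\fs(\Sigma^+)$ for some positive system $\Sigma^+$.
\end{lemma}

\begin{proof}
Let $\fz=\fm_\C+\fc_\C$. The normalizer of $\fz$ in $G_\C$ acts on the center of $\fz$ through a finite group. We take $\xi$ regular and outside those translates of $\fc_\C$ under this group which differ from $\fc_\C$.

Fix a positive system $\Sigma_0^+$, with nilpotent algebra $\fn$, and write $\fs=\Ad(g)\fs(\Sigma_0^+)$. Then $\lambda=\Ad(g)^{-1}\xi$ is a semisimple element of $\fs(\Sigma_0^+)^\perp=\fc_\C+\fn$. After changing $g$ by an element of $\exp\fn$ we may assume that $\lambda\in\fc_\C$. The centralizer of $\lambda$ contains $\fz$ and is conjugate to the centralizer $\fz$ of $\xi$. Hence $g$ normalizes $\fz$. By the choice of $\xi$ it normalizes $\fc_\C$. It then normalizes the orthogonal complement $\fm_\C$ of $\fc_\C$ in $\fz$, and it maps $\Sigma_0^+$ to a positive system.
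\end{proof}

\begin{proposition}\label{pr-roots}
If no covector is hidden, then $Y$ is elementary.
\end{proposition}

\begin{proof}
Fix $\fc$. For each $\xi$ as in Lemma \ref{le-char} there is a positive system $\Sigma^+$ such that $\ell_\xi$ is semidefinite on $\fs(\Sigma^+)$. For $\alpha\in\Sigma_I$ the space $\fg^\alpha$ is $\theta$-stable, its conjugate is $\fg^{-\alpha}$, and
$$\ell_\xi(X)=i\alpha(\xi)B(X,\bar X)\qquad(X\in\fg^\alpha)\,.$$
Now $B(X,\bar X)$ is negative definite on $\fk_\C$ and positive definite on $\fp_\C$. As one of $\pm\alpha$ is positive, $\fg^\alpha$ must lie in $\fk_\C$ or in $\fp_\C$. We call $\alpha$ compact and put $\eps_\alpha=-1$ in the first case. We call it non-compact and put $\eps_\alpha=1$ in the second. The set
$$\Sigma_\xi=\{\alpha\in\Sigma_I\mid \eps_\alpha\, i\alpha(\xi)>0\}$$
equals $\pm(\Sigma^+\cap\Sigma_I)$. So it contains every root which is a sum of two of its elements.

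Let $\alpha$ be non-compact. We claim that
\begin{equation}\label{eq-commute}
[\fg^\alpha,\fg^\beta]=0\qquad(\beta\in\Sigma_I,\ \beta\ne-\alpha)\,.
\end{equation}
Suppose that this fails for a non-compact $\beta$. Then $\alpha+\beta$ is a compact root. In particular it differs from $-\alpha$ and $-\beta$, so $\beta$ is not a negative multiple of $\alpha$. We can therefore choose $\xi$ with $i\alpha(\xi)>0$ and $i\beta(\xi)>0$. Then $\Sigma_\xi$ contains $\alpha$ and $\beta$ but not $\alpha+\beta$, a contradiction. Suppose next that (\ref{eq-commute}) fails for a compact $\beta$. Then $\gamma=-\alpha-\beta$ is a non-compact root different from $-\alpha$, and $B([\fg^\alpha,\fg^\beta],\fg^\gamma)\ne0$. This gives $[\fg^\alpha,\fg^\gamma]\ne0$, which we have just excluded.

By (\ref{eq-commute}) the space $\fg^\alpha+\fg^{-\alpha}+[\fg^\alpha,\fg^{-\alpha}]$ is an ideal of $\fl_\C$. It is stable under $\tau$ and under conjugation, so it is the complexification of a factor $\fl_1$. The only roots of $\fl_1$ are $\pm\alpha$. Hence the complexified pair is $(\so(q+2,\C),\so(q+1,\C))$ with $q=\dim\fg^\alpha$, and the real pair belongs to a space of constant curvature. Since $\fl_1\cap\fq\cap\fk=\fl_1\cap\ft$ has dimension one, the pair is $(\so(2,q),\so(1,q))$.

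A factor without non-compact roots is generated, after complexification, by subspaces of $\fk_\C$. It is therefore compact.
\end{proof}

\subsection{A uniform estimate for waves}
We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and inner product of $L^2(Y)$. Fix a coordinate cube around $y_o$ and a smooth cut-off function $\psi$ in it which equals $1$ on a neighborhood $O_1$ of $y_o$. For a distribution $\kappa$ let $\|\kappa\|_{-e}\in[0,\infty]$ be the norm of $\psi\kappa$ in the Sobolev space of order $-e$, where $e\ge0$.

\begin{proposition}\label{pr-est}
Let $\xi$ be hidden and let $\phi$ be a smooth real function with $d\phi(y_o)=\xi$. There is a neighborhood $O_0$ of $y_o$ with the following property. For every $\chi\in C_c^\infty(O_0)$ and all $e,N$ there is a constant $C$ such that
$$|\la\kappa,\chi e^{-i\phi/h}\ra|\le Ch^N\|\kappa\|_{-e}$$
for all waves $\kappa$ and all $0<h\le1$.
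\end{proposition}

\begin{proof}
It suffices to consider small $h$. For $X\in\fg_\C$ let $P_X=-ihX$. This is a semiclassical differential operator. Its principal symbol $p_X$ has the value $-B(\xi,X)$ at $(y_o,\xi)$. We have $P_X^*=P_{\bar X}$ and $[P_X^*,P_X]=hP_Z$, where $Z=i[X,\bar X]\in\fg$. Hence
\begin{equation}\label{eq-bracket}
\|P_Xv\|^2\ge h\,(P_Zv,v)\qquad(v\in C_c^\infty(Y))\,,
\end{equation}
and $p_Z(y_o,\xi)=-\ell_\xi(X)$.

Since $\xi$ is hidden, every $\fs\in\cS$ contains an $X$ for which $p_X\ne0$ or $p_Z>0$ at $(y_o,\xi)$. These are open conditions, and $\cS$ is compact. So there are $c>0$ and a neighborhood $W\subset T^*O_1$ of $(y_o,\xi)$ such that every $\fs$ contains a unit vector $X$ with
\begin{equation}\label{eq-alt}
|p_X|\ge c\ \text{ on }W\qquad\text{or}\qquad p_Z\ge c\ \text{ on }W\,.
\end{equation}

Let $\Psi$ be the class of semiclassical pseudodifferential operators of order zero whose kernels are compactly supported in $O_1\times O_1$ and whose microsupport is a compact subset of $W$. In the first case of (\ref{eq-alt}) we use the elliptic estimate. In the second we use (\ref{eq-bracket}) and the microlocal G\aa rding inequality; see \cite[App.~E]{DZ} for both tools. For $A\in\Psi$ this gives
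$$\|A\kappa\|\le Ch^{-1/2}\|P_XA\kappa\|+O(h^\infty)\|\kappa\|_{-e}\,.$$
The constants are uniform in $X$, which ranges over a bounded subset of a finite dimensional space.

If $\fs\cdot\kappa=0$, then $P_XA\kappa=[P_X,A]\kappa$. Expanding $X$ in a basis we get $[P_X,A]=h\sum_jx_jA_j$. Here the $x_j$ are bounded scalars, and the $A_j\in\Psi$ do not depend on $X$. Thus for every wave
$$\|A\kappa\|\le Ch^{1/2}\sum_j\|A_j\kappa\|+O(h^\infty)\|\kappa\|_{-e}\,.$$
We start from the trivial bound $\|A\kappa\|\le Ch^{-e}\|\kappa\|_{-e}$ and iterate. This gives $\|A\kappa\|=O(h^\infty)\|\kappa\|_{-e}$ for each $A\in\Psi$, uniformly over all waves.

Choose $O_0$ such that the graph of $d\phi$ over $O_0$ is relatively compact in $W$. Choose $A\in\Psi$ microlocally equal to the identity near the closure of this graph. Then $(1-A^*)(\bar\chi e^{i\phi/h})$ is $O(h^\infty)$ in $C_c^\infty(O_1)$, and the assertion follows.
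\end{proof}

\begin{theorem}\label{th-blind}
Suppose that there is a hidden covector. Let $O$ be a neighborhood of a point $y\in Y$. Then there are functions $f_h\in C_c^\infty(O)$, with $f_h(y)=1$ and $|f_h|$ independent of $h$, such that
$$\|\cT(X^If_h)\|_r=O(h^\infty)\qquad(h\to0)$$
for every horospherical transform $\cT$ and every $I$.
\end{theorem}

\begin{proof}
Translates of waves are waves, so we may assume that $y=y_o$. Take $\phi$ as above with $\phi(y_o)=0$. Put $f_h=\chi e^{-i\phi/h}$, where $\chi\in C_c^\infty(O\cap O_0)$ and $\chi(y_o)=1$. Then $X^If_h$ is a finite sum of terms $h^{-j}\chi_je^{-i\phi/h}$. By Proposition \ref{pr-est},
$$|\cT(X^If_h)(t)|\le Ch^N\|\kappa_t\|_{-e}\,.$$
Let $E_\gamma$, $\gamma\in\Z^{\dim Y}$, be the Fourier exponentials of the coordinate cube. Then
$$\|\kappa_t\|_{-e}\le C\sum_\gamma(1+|\gamma|)^{-e}\,|\cT(\psi E_\gamma)(t)|\,.$$
As $\cT$ is continuous, $\|\cT(\psi E_\gamma)\|_r$ grows at most polynomially in $\gamma$. So the right hand side is in $L^r(T,\nu)$ if $e$ is large.
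\end{proof}

In particular, on such a space there is no formula
$$f(y)=\sum_{|I|\le d}\int_T\la\kappa_{I,t},X^If\ra\,d\nu(t)$$
with waves $\kappa_{I,t}$ which converges absolutely for all $f\in C_c^\infty(Y)$.

\section{The horospherical transform on elementary spaces}
\noindent
We now construct a stable transform on every elementary space. We then decide which groups and which causal spaces are elementary.

\subsection{Fourier analysis on $Y$}
We use three known results.

(P1) \emph{The Plancherel theorem} \cite{De,BS}. There is a countable disjoint union $S$ of open cones in Euclidean spaces, with a measure $\mu$, such that
$$\|f\|^2=\int_S\|\hat f(s)\|^2\,d\mu(s)\qquad(f\in C_c^\infty(Y))\,.$$
For almost all $s$, the map $f\mapsto\hat f(s)$ is a continuous $G$-map into the smooth vectors of a unitarily induced representation $\mathrm{Ind}_P^G(\sigma\otimes e^{i\lambda})$. It depends measurably on $s$. The pair $(P,\sigma)$ is fixed on each cone, and $\lambda$ is the variable in the cone. The parabolic subgroup $P=M_PAU$ belongs to a finite set and is $\tau\theta$-stable. Here $A=\exp\fa$ with $\fa\subset\fp\cap\fq$, the centralizer of $\fa$ is $M_P\times A$, and the Lie algebra of $M_P$ is orthogonal to $\fa$. Finally, $\sigma$ is an irreducible subrepresentation of $L^2(M_P/M_P\cap H)$. (We have conjugated $P$ so that the relevant open $P$-orbit is the one through $y_o$.)

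(P2) \emph{The rank condition} \cite{OM}. If such a $\sigma$ exists, then $M_P/M_P\cap H$ has a Cartan subspace $\ft\subset\fk$. So $\fc=\ft+\fa$ is a $\theta$-stable Cartan subspace of $Y$.

(P3) \emph{The discrete series of $(\so(2,q),\so(1,q))$} \cite{FJ,OM}. For a connected linear group it consists of highest and lowest weight representations. The extreme vector is annihilated by $\so(q)$ and has weight $\pm\delta$ under $\so(2)$, where $\delta\in\frac12\Z$ and $\delta>q/2$. The representation is square integrable on the group if $q\le2$ or $\delta>q-1$.

\begin{lemma}\label{le-frame}
Let $Y$ be elementary, and let $P,\sigma,\fc$ be as above. There is a continuous family of smooth vectors $w_b$ of $\sigma$, indexed by a finite union of manifolds with a measure $db$, with the following properties.
\begin{enumerate}
\item Each $w_b$ is annihilated by $\Ad(x)(\fm_\C+\sum_{\alpha\in\Sigma_I^+}\fg^{-\alpha})$, for some $x\in M_P$ and some positive system $\Sigma_I^+$ of $\Sigma_I$.
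\item For all smooth vectors $v$,
$$\int|(v,w_b)|^2\,db\le\|v\|^2\le C\sum_{|J|\le d}\int|(\sigma(Z^J)v,w_b)|^2\,db\,.$$
Here $Z^J$ runs over monomials in a basis of the Lie algebra of $M_P$, and $C,d$ do not depend on $\sigma$.
\end{enumerate}
If $\fc$ has no factor $(\so(2,q),\so(1,q))$ with $q\ge3$, then the first inequality is an equality.
\end{lemma}

\begin{proof}
The identity component $M_0$ of $M_P$ has finite index. By Clifford theory, $\sigma|_{M_0}$ is a finite orthogonal sum of $M_P$-conjugates of one irreducible subrepresentation $\sigma_0$ of $L^2(M_0/M_0\cap H)$. It is enough to treat $\sigma_0$. Ideals contained in $\fh$ act trivially, and the center acts by a character. After passing to a finite covering, $\sigma_0$ is therefore the tensor product of a character and of discrete series representations $\sigma_j$ of the factors.

Each $\sigma_j$ has an extreme vector $w$ which is annihilated by the part of $\fm$ in the factor and by the negative root spaces, for a suitable order. This follows from the Cartan--Helgason theorem \cite[Ch.~V, Th.~4.1]{He} for a compact factor, and from (P3) otherwise. If $\sigma_j$ is square integrable on the group, then the Schur relations give
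$$\|v\|^2=\int|(v,\sigma_j(x)w)|^2\,dx$$
for a suitable Haar measure.

There remain finitely many representations, those with $q\ge3$ and $q/2<\delta\le q-1$. By \cite{FK} they act on holomorphic functions on the Lie ball in $\C^q$, with the norm
$$\|v\|_\delta^2=\sum_{m_1\ge m_2\ge0}\frac{\|v_{m_1,m_2}\|_F^2}{(\delta)_{m_1}(\delta-\frac q2+1)_{m_2}}\,.$$
Here $v_{m_1,m_2}$ is an isotypic component of $v$, homogeneous of degree $m_1+m_2$, and $\|\cdot\|_F$ is the Fischer norm. For $\delta=q$ the same expression is $\int|v(z)|^2dz$, with $dz$ the normalized Lebesgue measure. The quotient of the denominators for $q$ and for $\delta$ lies between $1$ and $C(1+m_1+m_2)^{2q}$. The generator $Z_0$ of $\so(2)$ acts on $v_{m_1,m_2}$ by $\pm i(\delta+m_1+m_2)$. Hence
$$\int|v(z)|^2\,dz\le\|v\|_\delta^2\le C\int|(\sigma_j(Z_0)^qv)(z)|^2\,dz\,.$$
Evaluation at $z$ is the inner product with a multiple of a translate of $w$.

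We take for $w_b$ the tensor products of the vectors so obtained. Upper and lower bounds for operators between Hilbert spaces multiply under tensor products, which gives (2).
\end{proof}

\subsection{The main result}

\begin{theorem}\label{th-main}
For a semisimple symmetric space $Y$ the following are equivalent.
\begin{enumerate}
\item There is a stable horospherical transform on $Y$.
\item No covector is hidden.
\item $Y$ is elementary.
\item There are a horospherical transform $\cT$ with $r=2$ and constants $C,d$ such that
$$\|\cT f\|_2\le\|f\|_{L^2(Y)}\le C\sum_{|I|\le d}\|\cT(X^If)\|_2\qquad(f\in C_c^\infty(Y))\,.$$
\end{enumerate}
If $Y$ is elementary and no factor $(\so(2,q),\so(1,q))$ with $q\ge3$ occurs, then $\cT$ can be chosen isometric.
\end{theorem}

\begin{proof}
Theorem \ref{th-blind} shows that (1) implies (2), and Proposition \ref{pr-roots} that (2) implies (3). Clearly (4) implies (1).

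Assume (3). We realize $\hat f(s)$ as a function on $G$ with values in the space of $\sigma$, so that $\|\hat f(s)\|^2=\int_K\|\hat f(s)(k)\|^2dk$. Define
$$\cT f(s,k,b)=(\hat f(s)(k),w_b)\,,$$
and use the measure $d\mu(s)\,dk\,db$. Extend $\sigma$ trivially to $U$. The modular function of $P$ is trivial on $M_P$, because $P$ is $\tau\theta$-stable. Hence
\begin{equation}\label{eq-eval}
\bigl((\Ad(k)Z)f\bigr)^{\wedge}(s)(k)=\sigma(Z)\bigl(\hat f(s)(k)\bigr)
\end{equation}
for $Z$ in the enveloping algebra of $M_PU$.

Let $x$ and $\Sigma_I^+$ be as in Lemma \ref{le-frame}. Together with the roots in $\fu_\C$, the set $\Sigma_I^+$ forms a positive system $\Sigma^+$. Conjugation exchanges $\fg^\alpha$ and $\fg^{-\alpha}$ for imaginary $\alpha$. So (\ref{eq-eval}) shows that the distribution $f\mapsto\cT f(s,k,b)$ is annihilated by $\Ad(kx)\fs(\Sigma^+)$. It is therefore a wave.

Now apply Lemma \ref{le-frame}(2) to $v=\hat f(s)(k)$ and integrate over $s$ and $k$. The elements $\Ad(k)Z^J$ are linear combinations of the $X^I$, $|I|\le d$, with bounded coefficients. In view of (\ref{eq-eval}) and (P1) this gives (4), and also the last assertion.
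\end{proof}

\subsection{Groups and causal spaces}

\begin{corollary}
Let $G_1$ be a connected linear simple Lie group, viewed as a symmetric space for $G_1\times G_1$. It admits a stable horospherical transform if and only if $\fg_1$ is compact, complex, or one of
$$\fsl(n,\R),\qquad\mathfrak{su}^*(2n),\qquad\so(2n+1,1),\qquad\mathfrak e_{6(-26)}\,.$$
In these cases it admits an isometric one.
\end{corollary}

\begin{proof}
The factors are the pairs $(\fl_1\oplus\fl_1,\mathrm{diag})$, where $\fl_1$ is a simple ideal in the centralizer of the split part of a Cartan subalgebra of $\fg_1$. The condition is that each $\fl_1$ be compact or $\fsl(2,\R)$, and the latter corresponds to $q=2$. This holds for $\fsl(n,\R)$. The other listed algebras have one class of Cartan subalgebras, so all $\fl_1$ are compact.

By the classification \cite{Kn}, three cases remain. If $\fg_1$ has a compact Cartan subalgebra, take $\fl_1=\fg_1$. If $\fg_1=\so(2a+1,2b+1)$ with $a,b\ge1$ and $a+b\ge3$, take $\fl_1=\so(2a,2b)$. If $\fg_1=\mathfrak e_{6(6)}$, take $\fl_1=\so(4,4)$.
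\end{proof}

An irreducible CC-space has a compact Cartan subspace \cite{GKO1}, so it is one of its own factors. Hence it admits a stable transform only if it is locally $\SO(2,q)/\SO(1,q)$.

For NCC-spaces we use the description in \cite{GKO2}. The algebra $\fg$ is simple, $\fa_0\subset\fp$ is maximal abelian, and $\tau=e^{i\pi\ad Z}\theta$, where $Z\in\fa_0$ and $\ad Z$ has the eigenvalues $0,\pm1$. The space $\fa_0$ is a Cartan subspace. We denote its root system by $\Sigma_0$.

\begin{corollary}
An NCC-space admits a stable horospherical transform if and only if $\fg$ is split and simply laced. In this case it admits an isometric one.
\end{corollary}

By the classification in \cite{HO}, these are the spaces (\ref{eq-list}).

\begin{proof}
Let $\gamma_1,\dots,\gamma_l\in\Sigma_0$ be strongly orthogonal with $\gamma_j(Z)=1$, and let $X_j\in\fg$ be non-zero root vectors. Then
$$\sum_j\R(X_j+\theta X_j)+\bigcap_j\ker\gamma_j$$
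is a $\theta$-stable Cartan subspace.

If $\Sigma_0$ is not simply laced, then it is of type $B_n$ or $C_n$ with $n\ge2$. We take $\gamma_{1,2}=e_1\pm e_2$ in the first case and $\gamma_j=2e_j$, $j=1,2$, in the second. This produces a non-compact factor of rank two. If $\Sigma_0$ is simply laced, then all roots have the same multiplicity $m$. With $l=1$ we get a non-compact factor whose intersection with $\fk\cap\fq$ has dimension $m$. So if $Y$ is elementary, then $\Sigma_0$ is simply laced and $m=1$, and $\fg$ is split.

Conversely, let $\fg$ be split and simply laced, and let $\fl_1$ be a factor of some $\fc$. After conjugation by $K\cap H$ we have $\fa\subset\fa_0$. Then $\fl_1$ is a split simple ideal, say of rank $l$, in a Levi subalgebra containing $\fa_0$. It has a compact Cartan subalgebra inside $\fq$, and this forces
$$\dim(\fl_1\cap\fk\cap\fq)-\dim(\fl_1\cap\fk\cap\fh)=l\,.$$
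The left hand side is the number of roots of $\fl_1$ with $\alpha(Z)=1$, minus the number of positive roots with $\alpha(Z)=0$. It is negative if $Z$ centralizes $\fl_1$. Otherwise $Z$ acts on $\fl_1$ as a minuscule coweight, and the value is as follows:
\begin{itemize}
\item $\frac12(a+b-(a-b)^2)$ with $a+b=l+1$, in type $A_l$;
\item $(l-1)(4-l)$ or $0$, in type $D_l$ with $l\ge4$;
\item $-4$ in type $E_6$, and $-9$ in type $E_7$.
\end{itemize}
This equals $l$ only in type $A_1$. Thus every factor is $(\so(2,1),\so(1,1))$.
\end{proof}

\section{Inversion of the Cauchy transform I: The hyperboloids}\label{s-hyp}
\noindent
The transform of Theorem \ref{th-main} was defined spectrally. In the remaining two sections we give a geometric one for spaces of quadratic forms. We begin with binary forms. The formula and the cycle in this case are Gindikin's \cite{G4}. We include a proof, because the indefinite case is only sketched there and because we need the same constant for all signatures.

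\subsection{The transform and the cycle}
Write real binary forms as $x(v)=x_0v_1^2+2x_1v_1v_2+x_2v_2^2$, and let $x(v,v')$ be the polarization. Fix a non-degenerate form $y$. Let $Q$ be the hyperboloid $\det x=\det y$, with the measure $\delta(\det x-\det y)\,dx_0\,dx_1\,dx_2$. For $f\in C_c^\infty(Q)$ put
$$\cC f(v,p)=\int_Q\frac{f(x)}{x(v)-p}\,.$$
For real $v\ne0$ the function $x(v)$ has no critical point on $Q$. In this case we take $p$ real and use the principal value. For $[v]\notin\PP^1(\R)$ and $\det y<0$ we use the identity
\begin{equation}\label{eq-gram}
|x(v)|^2=x(v,\bar v)^2-\det x\cdot|\det(v,\bar v)|^2\,.
\end{equation}
It shows that the horosphere $x(v)=p$ has no real points if $|p|^2<|\det y|\,|\det(v,\bar v)|^2$. The transform is holomorphic in this disc. Define
$$\Gamma(y)=\PP^1(\R)\cup\{[v]\in\PP^1(\C)\mid y(v,\bar v)=0\},\qquad \omega_y=\frac{v_1\,dv_2-v_2\,dv_1}{y(v)}\,.$$
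For definite $y$, the set $\Gamma(y)$ is a circle. For indefinite $y$, it consists of two real and two non-real arcs which join the zeros of $y$. The form $\omega_y$ is real on $\Gamma(y)$. We orient the real arcs by $\omega_y>0$ and the others by $\omega_y<0$. On the non-real arcs $p=y(v)$ lies on the boundary of the disc, and values at this point are understood as radial limits.

\subsection{The inversion formula}
For an open set $O\subset\R^2$, let $\cZ$ be the set of smooth $z:O\to\C$ such that $d\re z\ne0$ and $\im z\ge0$ at all zeros of $\re z$. We give it the $C^\infty$-topology.

\begin{lemma}\label{le-bv}
For $z\in\cZ$ and $j=1,2$ the distribution $(z+i0)^{-j}=\lim_{\eta\downarrow0}(z+i\eta)^{-j}$ exists and depends continuously on $z$.
\end{lemma}

\begin{proof}
Take the logarithm with cut along the negative imaginary axis. Locally $|\log z|\le C+|\log|\re z||$. By uniform integrability, $z\mapsto\log z$ is continuous from $\cZ$ to $L^1_{\rm loc}$. Near a zero of $\re z$ choose a constant vector field $V$ with $V\re z\ne0$, and put $\partial=(Vz)^{-1}V$. Then $(z+i\eta)^{-1}=\partial\log(z+i\eta)$ and $(z+i\eta)^{-2}=-\partial^2\log(z+i\eta)$. Both assertions follow.
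\end{proof}

\begin{theorem}\label{th-hyp}
For $f\in C_c^\infty(Q)$,
$$\int_{\Gamma(y)}\Bigl[p\,(2p\,\partial_p+1)\,\cC f(v,p)\Bigr]_{p=y(v)}\,\omega_y=-4\pi^2f(y)\,.$$
\end{theorem}

\begin{proof}
Put $s=x+y$ and $z=x-y$. The left hand side is the value at $f$ of
$$\kappa=\int_{\Gamma(y)}\frac{s(v)}{z(v)^2}\,(v_1\,dv_2-v_2\,dv_1)\,.$$
The assertion is invariant under $\Gl(2,\R)$ and under $(x,y)\mapsto(-x,-y)$. So we may assume that $y(v)$ is $v_1^2+v_2^2$ or $2v_1v_2$.

We first check that the distributions $z(v)^{-j}$ on $Q$ extend continuously to each closed arc. On real arcs they are the means of $(z(v)\pm i0)^{-j}$, and Lemma \ref{le-bv} applies. For $y(v)=2v_1v_2$, one non-real arc is $v=(\cos\vartheta,i\sin\vartheta)$, $0\le\vartheta\le\pi/2$. There
$$z(v)=x_0\cos^2\vartheta-x_2\sin^2\vartheta+i(x_1-1)\sin2\vartheta\,.$$
At a zero of the real part we have $x_1^2=1+x_0x_2\ge1$. So, in the coordinates $(x_0,x_2)$, the function $z(v)$ belongs to $\cZ$ on $x_1>0$, and its conjugate belongs to $\cZ$ on $x_1<0$. It has no zeros on $|x_1|<1$. The radial limit is $(z(v)+i0)^{-j}$ on the first set and $(z(v)-i0)^{-j}$ on the second. This gives the continuity. The other non-real arc gives the conjugate distributions. At each end point, the two non-real values therefore add up to twice the principal value.

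Let $\beta$ be the polarization of $\det$. Define a bracket of binary forms by
$$z\,du-u\,dz=\{u,z\}(v)\,(v_1\,dv_2-v_2\,dv_1)\,,$$
where the differentials are taken in $v$. This is the Lie bracket of $\fsl(2,\R)$, and one has
$$\{\{e,s\},z\}=4\beta(e,z)\,s-4\beta(s,z)\,e\,.$$
On $Q$ we have $\beta(s,z)=\det x-\det y=0$. Hence for every form $e$,
$$4\beta(e,x-y)\,\kappa=\int_{\Gamma(y)}d\,\frac{\{e,s\}(v)}{z(v)}\,.$$
For definite $y$ the right hand side is clearly zero. For $y(v)=2v_1v_2$ put $t=v_2/v_1$. The real arcs run from $t=0$ to $t=\infty$ and the other two run back, so the boundary terms cancel by the previous paragraph. Thus $\kappa$ is annihilated by all linear functions of $x-y$. This means that $\la\kappa,f\ra=cf(y)$ for a constant $c$.

To find $c$, we choose coordinates $(a,b)$ on $Q$ centered at $y$, apply $\kappa$ to $f(a/\eps,b/\eps)$, and let $\eps\to0$. By Lemma \ref{le-bv} this replaces $s$ by $2y$ and $z$ by its linear part. We then use Radon's formula
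$$\int_{\PP^1(\R)}\frac{\xi_1\,d\xi_2-\xi_2\,d\xi_1}{(a\xi_1+b\xi_2)^2}=-2\pi^2\delta(a,b)\,,$$
in which the integrand is a principal value.

In the definite case take $a=(x_0-x_2)/2$ and $b=x_1$. The measure at $y$ is $da\,db$, and we get
$$2\int_0^\pi\frac{d\vartheta}{(a\cos2\vartheta+b\sin2\vartheta)^2}=-4\pi^2\delta(a,b)\,.$$
In the indefinite case take $(a,b)=(x_0,x_2)$. The measure at $y$ is $\frac12da\,db$. The integrand becomes $2(a+bt^2)^{-2}\,d(t^2)$, and $t^2$ runs twice through $\R$ in the positive direction. On the negative half line the two passages carry opposite signs of $i0$. The integral is therefore $-8\pi^2\delta(a,b)$. In both cases $c=-4\pi^2$.
\end{proof}

\section{Inversion of the Cauchy transform II: Quadratic forms}
\noindent
In this section $G=\Gl(n,\R)$ and $K=\mathrm O(n)$, and $Y$ is the set of non-degenerate real symmetric $n\times n$ matrices. The group acts on the right by $x\mapsto g^Txg$, and $dx$ is Lebesgue measure. The components of the level sets of the determinant are the spaces $\Sl(n,\R)/\SO(a,b)$, and our formula restricts to each of them.

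Put $m=[n/2]$. Let $P=LU$ be the group of block upper triangular matrices with $m$ blocks of size two, followed by a block of size one if $n$ is odd. Write $\delta_P(l)=|\det\Ad(l)|_{\fu}|$.

\subsection{The Cauchy transform}
Let $\zeta=(k,v^1,\dots,v^m)$, where $k\in K$ has the columns $k_1,\dots,k_n$ and $v^j\in\C^2\setminus\{0\}$. Put $E=\{2,4,\dots,2m\}\cup\{n\}$. For $i\in E$ let $\Delta_i(\zeta,x)$ be the Gram determinant of $k_1,\dots,k_i$ with respect to $x$. For $1\le j\le m$ let $\Delta_{2j-1}(\zeta,x)$ be the Gram determinant of
$$k_1,\ \dots,\ k_{2j-2},\ v^j_1k_{2j-1}+v^j_2k_{2j}\,.$$
For $p\in(\C^\times)^n$ the equations $\Delta_i=p_i$ define a complex horosphere. For $f\in C_c^\infty(Y)$ we set
$$\cC f(\zeta,p)=\int_Yf(x)\,\cK(\Delta(\zeta,x),p)\,dx\,,$$
where
$$\cK(\Delta,p)=\prod_{j=1}^m\frac1{\Delta_{2j-1}-p_{2j-1}}\ \prod_{i\in E}\delta(\Delta_i-p_i)\,.$$
Here $p_i\in\R^\times$ for $i\in E$, and we put $p_0=\Delta_0=1$. If $v^j$ is real, then $p_{2j-1}$ is real and we take the principal value. If $[v^j]$ is not real, we require that
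$$|p_{2j-1}|^2<-p_{2j-2}\,p_{2j}\,|\det(v^j,\bar v^j)|^2\,.$$

To see that this makes sense, suppose that $\Delta_i\ne0$ for $i\in E$. Then $k^Txk=u^Tx'u$ with a unique $u\in U$ and a unique block diagonal $x'=(x_1',x_2',\dots)$. In these coordinates
\begin{equation}\label{eq-coord}
\begin{gathered}
\Delta_{2j}=\Delta_{2j-2}\det x_j',\qquad\Delta_{2j-1}=\Delta_{2j-2}\,x_j'(v^j),\\
dx=\prod_{j=1}^m|\det x_j'|^{n-2j}\,dx'\,du\,.
\end{gathered}
\end{equation}
The function
$$\cR_kf(x')=\int_Uf(k\,u^Tx'u\,k^T)\,du$$
is smooth. The entries of $x'$ are polynomials in $x$ and the $\Delta_i^{-1}$, $i\in E$. So $\cR_kf$ has compact support as long as the $\det x_j'$ stay in a compact subset of $\R^\times$. Thus $\cC f$ arises from $\cR_kf$ by applying the transform of Section \ref{s-hyp} in each block. By (\ref{eq-gram}), the factors of $\cK$ with non-real $v^j$ have no singularities on the support of the $\delta$-functions. In particular, the kernel is a wave on each level set of the determinant.

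Fix $y\in Y$. For almost all $k$ its blocks $y_j'$ are defined. We put
$$\Gamma_k(y)=\Gamma(y_1')\times\dots\times\Gamma(y_m'),\qquad\omega=\omega_{y_1'}\wedge\dots\wedge\omega_{y_m'}\,.$$
Finally we introduce the differential operator
$$\cL=\prod_{1\le i<j\le n}\cL_{ij},\qquad\cL_{ij}=\sum_{l=i}^{j-1}\Bigl(2p_l\frac{\partial}{\partial p_l}+1\Bigr)\,.$$

\subsection{Reduction to binary forms}
We identify $\fg$ with its dual by the trace form, and put $\varpi(\xi)=\det(\ad\xi|_\fu)$ for $\xi\in\fl$. Let $D$ be the central element of the enveloping algebra of $\fl$ whose Harish-Chandra image is $\varpi$. Thus $D$ acts at the infinitesimal character $\lambda$ by $\prod(\lambda_i-\lambda_j)$, the product over $i<j$ in different blocks. Duflo's formula \cite{Du} says that
\begin{equation}\label{eq-duflo}
(D\Phi)(1)=\partial(\varpi)\bigl(j_\fl^{1/2}\cdot\Phi\circ\exp\bigr)(0),\qquad j_\fl(X)=\det\nolimits_\fl\frac{\sinh(\ad X/2)}{\ad X/2}\,.
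\end{equation}

The next lemma is a form of Harish-Chandra's limit formula \cite{HC}. The use of blocks of size two goes back to Gelfand and Graev \cite{GG}. We give a direct proof, in which the constant appears as an Euler characteristic.

\begin{lemma}\label{le-euler}
There is a constant $c\ne0$ such that, for all $F\in C_c^\infty(G)$,
$$\int_KD_l\Bigl[\delta_P(l)^{-1/2}\int_UF(kulk^{-1})\,du\Bigr]_{l=1}dk=c\,F(1)\,.$$
\end{lemma}

\begin{proof}
The exponential map is proper on the closed set of matrices whose eigenvalues have modulus at most one. Choose $\psi\in C_c^\infty(\fg)$ which agrees there with $j_\fg^{1/2}\cdot F\circ\exp$.

The expression in brackets equals $\delta_P(l)^{1/2}\int_UF(kluk^{-1})\,du$. For small $X\in\fl$ the map $Z\mapsto\exp(-X)\exp(X+Z)$ is a diffeomorphism from $\fu$ onto $U$. Its Jacobian is
$$\det\nolimits_\fu\frac{1-e^{-\ad X}}{\ad X}=\delta_P(\exp X)^{-1/2}\,\frac{j_\fg(X+Z)^{1/2}}{j_\fl(X)^{1/2}}\,.$$
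By (\ref{eq-duflo}) the left hand side in the lemma is therefore
$$\int_K\partial(\varpi)_X\Bigl[\int_\fu\psi(\Ad(k)(X+Z))\,dZ\Bigr]_{X=0}dk\,.$$
We have $\fu^\perp=\fl+\fu$. By Fourier inversion, the last expression is a non-zero constant times
$$\int_K\int_{\fl+\fu}\hat\psi(\Ad(k)\xi)\,J(\xi)\,d\xi\,dk,\qquad J(\xi)=\det(\ad\xi|_{\fg/(\fl+\fu)})\,.$$

Up to a constant, $|J|$ is the Jacobian of the map $K\times_{K\cap L}(\fl+\fu)\to\fg$ which sends $[k,\xi]$ to $\Ad(k)\xi$. The fiber over $\eta\in\fg$ is the zero set of the vector field which $\eta$ defines on $G/P$. For a regular value $\eta$ the zeros are non-degenerate, and the sign of $J$ is the index. By the theorems of Sard and Poincar\'e--Hopf, the integral is a non-zero constant times
$$\chi(G/P)\int_\fg\hat\psi(\eta)\,d\eta\,,$$
and hence a non-zero constant times $\chi(G/P)F(1)$.

To compute $\chi(G/P)$, take $\eta$ with $m$ distinct pairs of non-real eigenvalues. It fixes $m!$ flags. At each of them the eigenvalues of the linearization are non-real, so the index is $1$. Hence $\chi(G/P)=m!$.
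\end{proof}

Let $\varrho(x')$ be the product of powers of the $|\det x_j'|$ which satisfies $\varrho(l^Tx'l)=\delta_P(l)^{1/2}\varrho(x')$. We let $L$, and hence $D$, act on functions of $x'$ by $(l\Phi)(x')=\Phi(l^Tx'l)$. The passage from $G$ to $Y$ follows the method of \cite[Sect.~6.2]{SV}.

\begin{proposition}\label{pr-descent}
For $f\in C_c^\infty(Y)$ put $\Phi_k=\varrho^{-1}D(\varrho\,\cR_kf)$. Then, with $c$ as in Lemma \ref{le-euler},
$$\int_K\Phi_k(y')\,dk=c\,f(y)\,.$$
The integral converges absolutely.
\end{proposition}

\begin{proof}
Let $H=\mathrm O(y)$. Choose $F\in C_c^\infty(G)$ with $f(g^Tyg)=\int_HF(hg)\,dh$. We apply Lemma \ref{le-euler} to $F(h\,\cdot)$ and integrate over $h$. To justify Fubini's theorem it suffices to show that
\begin{equation}\label{eq-fubini}
\int_H\int_K\int_UF_0(hku)\,du\,dk\,dh<\infty
\end{equation}
for every non-negative $K$-biinvariant $F_0\in C_c(G)$.

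The function $g\mapsto\int_UF_0(gu)\,du$ is bounded and has compact support modulo $U$. It is therefore at most $Ca(g)^{-\rho}$, where $a(g)$ is the diagonal part of $g$ in the Iwasawa decomposition $KAN$. The two inner integrals in (\ref{eq-fubini}) are thus bounded by $C\varphi_0(h)$, with $\varphi_0$ the basic spherical function.

Conjugation changes $\varphi_0$ by a bounded factor, so we may assume that $H$ is stable under transposition. Let $X\in\fh$ be symmetric, with eigenvalues $t_1,\dots,t_n$. Harish-Chandra's estimate is
$$\varphi_0(\exp X)\le C(1+|X|)^N\exp\Bigl(-\frac12\sum_{i<j}|t_i-t_j|\Bigr)\,.$$
The density of $dh$ in polar coordinates is at most $C\exp(\frac12\sum_{i<j}|t_i+t_j|)$. The $t_i$ are symmetric about zero, and so
$$\sum_{i<j}|t_i-t_j|=\sum_{i<j}|t_i+t_j|+\sum_i|t_i|\,.$$
Hence $\varphi_0$ is integrable on $H$, which proves (\ref{eq-fubini}).

We now integrate over $H$ first. For almost all $k$ we have $k^Tyk=u_0^Ty'u_0$, and the map $u\mapsto u^Ty'u$ is proper. For such $k$ the integrand is the value of $D_l$ at $l=1$ on
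$$\delta_P(l)^{-1/2}\int_Uf(k\,l^Tu^Ty'ul\,k^T)\,du=\delta_P(l)^{1/2}\,\cR_kf(l^Ty'l)\,.$$
This value is $\Phi_k(y')$.
\end{proof}

\subsection{The inversion formula}

\begin{theorem}\label{th-forms}
There is a constant $c_n\ne0$, independent of the signature, such that for all $f\in C_c^\infty(Y)$ and $y\in Y$,
$$f(y)=c_n\int_K\biggl(\int_{\Gamma_k(y)}\Bigl[\frac{p_1p_3\cdots p_{2m-1}}{|p_2p_4\cdots p_{2m-2}|}\,(\cL\,\cC f)(\zeta,p)\Bigr]_{p=\Delta(\zeta,y)}\,\omega\biggr)dk\,.$$
For non-real $[v^j]$ the value in $p_{2j-1}$ is a radial limit.
\end{theorem}

\begin{proof}
Fix $k$. For a function $\Phi$ of $x'$ with the support property of $\cR_kf$ put
$$\widetilde\Phi(\zeta,p)=\int\Phi(x')\,\cK(\Delta,p)\prod_{j=1}^m|\det x_j'|^{n-2j}\,dx'\,.$$
By (\ref{eq-coord}) we have $\cC f=\widetilde{\cR_kf}$. Write $\cL=\cL'\cL''$, where $\cL'=\prod_j\cL_{2j-1,2j}$ and $\cL''$ is the product of the $\cL_{ij}$ with $i,j$ in different blocks. We claim that
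\begin{equation}\label{eq-intertwine}
\cL''\,\cC f=\widetilde{\Phi_k}\,.
\end{equation}

The measure in the definition of $\widetilde\Phi$ is $|\Delta_n|^{(n+1)/2}\varrho^2$ times an $L$-invariant measure. The first factor may be replaced by $|p_n|^{(n+1)/2}$, which commutes with $\cL''$. Since $\varpi$ has even degree, $D$ equals its transpose. So it suffices to show that
\begin{equation}\label{eq-kernel}
D(\varrho\,\cK)=\varrho\,\cL''\cK\,.
\end{equation}

Let $h=\prod\Delta_i^{s_i}$ with non-negative integers $s_i$. Then $\varrho h$ is a highest weight vector for the Borel subalgebra of $\fl_\C$ which fixes the lines $[v^j]$. Its infinitesimal character $\lambda$ satisfies
$$\lambda_i-\lambda_j=\sum_{l=i}^{j-1}(2s_l+1)\qquad(i<j)\,.$$
So $\varrho^{-1}D\varrho$ acts on polynomials in the $\Delta_i$ as the operator $\cL''$, written in the variables $\Delta$ in place of $p$. This is an identity between finite jets. It therefore holds for functions which are smooth in the real valued $\Delta_i$ and holomorphic in the others. The real valued $\Delta_i$ have independent differentials, so it extends to distributions in these variables.

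The kernel $\cK$ is homogeneous of degree $-1$ in each pair $(\Delta_l,p_l)$. This means that
$$(2\Delta_l\partial_{\Delta_l}+1)\cK=-(2p_l\partial_{p_l}+1)\cK\,.$$
As $\cL''$ has an even number of factors, we obtain (\ref{eq-kernel}) and hence (\ref{eq-intertwine}).

It follows that $\cL\,\cC f=\cL'\widetilde{\Phi_k}$. By (\ref{eq-coord}), the $j$-th block of size two contributes to $\widetilde{\Phi_k}$ the kernel
$$\frac{|p_{2j}/p_{2j-2}|^{n-2j}}{|p_{2j-2}|}\cdot\frac1{p_{2j-2}}\cdot\frac{\delta(\det x_j'-p_{2j}/p_{2j-2})}{x_j'(v^j)-p_{2j-1}/p_{2j-2}}\,.$$
For odd $n$ the last block contributes $|p_{2m}|^{-1}\delta(x'_{m+1}-p_n/p_{2m})$. The product of the first factors, together with $|p_{2m}|^{-1}$ if $n$ is odd, equals $|p_2p_4\cdots p_{2m-2}|$. At $p=\Delta(\zeta,y)$ we have $p_{2j-1}/p_{2j-2}=y_j'(v^j)$ and $p_{2j}/p_{2j-2}=\det y_j'$.

Theorem \ref{th-hyp}, applied in each block, now shows that the inner integral in the theorem equals $(-4\pi^2)^m\Phi_k(y')$. The assertion follows from Proposition \ref{pr-descent}.
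\end{proof}

\begin{remark}
(a) If $y$ has signature $(a,b)$, then the number of non-real $[v^j]$ on the cycle ranges from $0$ to $\min(a,b)$. These numbers also label the conjugacy classes of Cartan subspaces. For definite $y$ only real horospheres occur, and one obtains a local formula of the kind found in \cite{G3}.

(b) In \cite[Sect.~6]{GKO2} the holomorphic Radon transform on $\Sl(2,\R)/\SO(1,1)$ is integrated over one $H$-orbit of horospheres, and the inverting operator is found to be non-local. There is no conflict with Theorem \ref{th-forms}, which uses a different kernel and a closed cycle.
\end{remark}

\end{document}
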